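\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Hh}{\widehat{H}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Galois Cohomology of Finite Extensions]{Galois Modules and
Partial Euler-Poincar\'e Characteristics for Arbitrary Finite
Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lemire, Min\'a\v{c} and Swallow determined the Galois module
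$k_nE=K_nE/p$ for a cyclic extension $E/F$ of degree $p$, and deduced
a formula for the partial Euler-Poincar\'e characteristics of the
subgroups of index $p$ in a finitely generated maximal pro-$p$ Galois
group. We prove such a formula for every open subgroup. It is a case
of a trace formula for the nonprojective part of $k_nE$, which holds
for every finite Galois group and requires neither roots of unity nor
finite generation. As consequences, the linear relations among the
dimensions of $k_n$ of the intermediate fields are exactly the Brauer
relations, and for odd $p$ the module $k_nE$ is projective as soon as
it is free over each subgroup of order $p$. For Kummer extensions of
odd degree $p$ we decompose the whole complex of Galois cochains into
shifts of three complexes.
\end{abstract}


\maketitle

\parskip=8pt plus 2pt minus 2pt

Let $p$ be a prime, $F$ a field of characteristic different from $p$,
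and $E/F$ a finite Galois extension with group $G$. By the
Bloch-Kato Conjecture, now a theorem, the $\Fp[G]$-module
$H^n(G_E,\mu_p^{\otimes n})$ is the reduced Milnor $K$-group $k_nE$.

Suppose that $G$ has order $p$ and that $F$ contains a primitive
$p$th root of unity $\xi_p$. Lemire, Min\'a\v{c} and Swallow
\cite{LMS} showed that $k_nE$ is then a direct sum of cyclic modules
of dimensions $1$, $2$ and $p$, and they found the multiplicities.
When the maximal pro-$p$ quotient $T$ of $G_F$ is finitely generated
and $N$ is the subgroup of index $p$ fixing $E$, they deduced that the
$n$th partial Euler-Poincar\'e characteristics satisfy
\begin{equation}\label{eq:lms}
    p\chi_n(T)-\chi_n(N)=(-1)^n(p-1)\dim k_nF/N_{E/F}k_nE.
\end{equation}
A Schreier formula and a criterion for freeness, both in degree $p$,
are in \cite{LLMS} and \cite{LMS2}. Other work treats cyclic
$p$-groups, for $n=1$ in \cite{MSS1}, \cite{MSS2} and for all $n$ in
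\cite{LMSS}, and the Klein group for $n=1$ in \cite{CMSS}. For most
groups the modular representations admit no classification, so a
general result has to take another form.

In this paper we allow $G$ to be arbitrary. Each element of $G$ of
order divisible by $p$ determines an extension of degree $p$ inside
$E/F$. We show that these extensions bound the nonprojective part of
$k_nE$ and give its character by a formula of Riemann-Hurwitz type.
Formula~\eqref{eq:lms} then extends to all open subgroups of $T$, and
to extensions which are not $p$-extensions. We also return to the
setting of \cite{LMS} and lift the decomposition of the cohomology
groups to the cochain complex. We do not determine the isomorphism
class of $k_nE$ for a general group $G$.

A proof of the elementary type conjecture, which describes the
finitely generated groups $T$, has recently appeared \cite{ETC}. One
could presumably verify Theorem~\ref{th:euler}(a) below along that
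description. We make no use of it, and Theorems~\ref{th:trace},
\ref{th:complex} and \ref{th:rh} include fields to which it does not
apply.

Several of our tools are borrowed. Positselski \cite{Po} used the
lifting of cohomology classes to cyclotomic coefficients in order to
relate the cohomology of intermediate fields; for biquadratic
extensions see also \cite{MT}. Reading a character from Herbrand
quotients is the method of Iwasawa's proof of Kida's formula
\cite{Iw}. The first step in the proof of Theorem~\ref{th:complex} is
a form of the vanishing of generalized Bockstein maps studied in
\cite{LLSWW}.

\section{Main Theorems}

All dimensions are taken over $\Fp$ and may be infinite cardinals. For
a finite extension $L'/L$ we write $i_{L'}$ and $N_{L'/L}$ for the
natural map and the norm in Milnor $K$-theory modulo $p$, and we set
\begin{equation*}
    J_n(L'/L)=\ker(i_{L'}\colon k_nL\to k_nL'),\qquad
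    Q_n(L'/L)=k_nL/N_{L'/L}k_nL'.
\end{equation*}
The second group is the conorm of \cite{LMS}.

An element $g\in G$ is $p$-regular if its order is prime to $p$, and
$p$-singular otherwise. If $g$ is $p$-singular with $p$-part $u$, then
$E^{\langle u^p\rangle}/E^{\langle u\rangle}$ is cyclic of degree
$p$. We denote its two groups by $J_n(g)$ and $Q_n(g)$. The element
$g$ acts on them through its $p$-regular part. When $g$ acts on a
finite $\Fp$-space $V$ with order prime to $p$, the Brauer trace
$\br(g,V)\in\Z_p$ is the sum of the Teichm\"uller lifts of its
eigenvalues.

Fix $n\in\N$ and write
\begin{equation*}
    k_nE=X\oplus Y,
\end{equation*}
where $Y$ is a projective $\Fp[G]$-module and $X$ has no nonzero
projective summand. Let $p^m$ be the order of a Sylow $p$-subgroup of
$G$. Let $\kappa$ be the largest value of $\dim J_n(g)+\dim Q_n(g)$
for $g$ of order $p$, with $\kappa=0$ if $m=0$.

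\begin{theorem}\label{th:trace}
    For every finite Galois extension $E/F$,
    \begin{enumerate}
        \item\label{it:bound} $\dim X\le m\,|G|\,\kappa$.
    \end{enumerate}
    Suppose that $\kappa$ is finite. Then all $J_n(g)$ and $Q_n(g)$
    are finite, and
    \begin{enumerate}
        \setcounter{enumi}{1}
        \item\label{it:char} the function
        \begin{equation*}
            \psi_n(g)=
            \begin{cases}
                \br(g,X), & g \text{ $p$-regular}\\
                \br(g,J_n(g))+\br(g,Q_n(g)), & g \text{ $p$-singular}
            \end{cases}
        \end{equation*}
        is the character of a virtual $\Q_p[G]$-module
        \item\label{it:avg} for every subgroup $H$ of $G$,
        \begin{equation*}
            \dim \frac{k_n(E^H)}{N_{E/E^H}Y}
            =\frac1{|H|}\sum_{g\in H}\psi_n(g)
        \end{equation*}
        \item\label{it:pgp} if $G$ is a $p$-group, then
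        \begin{align*}
            \dim X={}&|G|\,\bigl(\dim Q_n(E/F)
            +\dim (J_n(E/F)\cap N_{E/F}k_nE)\bigr)\\
            &-\sum_{g\ne1}\bigl(\dim J_n(g)+\dim Q_n(g)\bigr).
        \end{align*}
    \end{enumerate}
    If in addition $k_nE$ is finite, then \eqref{it:char} and
    \eqref{it:avg} also hold with $k_nE$ in place of $X$ and $0$ in
    place of $Y$.
\end{theorem}

\begin{remark*}
    If $|G|=p$ and $\xi_p\in F$, then item \eqref{it:pgp} is the
    dimension of the nonfree part in \cite[Theorems 1 and 2]{LMS}.
    In the notation used there, it is $\Upsilon_1+2\Upsilon_2+z$ for
    $p>2$ and $\Upsilon_1+z$ for $p=2$.
\end{remark*}

A module over $\Z/p\Z\times\Z/p\Z$ can be free over each subgroup of
order $p$ without being free. Galois cohomology does not behave in
this way.

\begin{corollary}\label{co:detect}
    Suppose that $p>2$ or that $\sqrt{-1}\in F$. Then $k_nE$ is a
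    projective $\Fp[G]$-module if and only if it is free over every
    subgroup of order $p$. It is the direct sum of a projective
    module and a finite module if and only if this is true over every
    subgroup of order $p$.
\end{corollary}

For our second theorem let $p>2$, $\xi_p\in F$, and let
$E=F(\sqrt[p]{a})$ have degree $p$. Let $\sigma\in G$ multiply
$\sqrt[p]{a}$ by $\xi_p$, and put $\Lambda=\Fp[G]$ and $t=\sigma-1$.
Consider three complexes, each beginning in degree $0$:
\begin{equation*}
    \Kc_1=\Lambda,\qquad
    \Kc_2=\bigl(\Lambda\xrightarrow{\,t\,}\Lambda\bigr),\qquad
    \Kc_3=\Bigl(\Lambda\xrightarrow{\binom{t}{t^{p-1}}}\Lambda^2
    \xrightarrow{(0\ \ t)}\Lambda\Bigr).
\end{equation*}
Their cohomology modules are cyclic, of dimensions $(p)$, $(1,1)$ and
$(1,2,1)$. Write $\ann_n$ for annihilators in $k_nF$, put
$k_{-1}F=0$, and for $n\ge0$ define
\begin{align*}
    y_n&=\dim\ \ann_n\{a\}\,/\,\{a\}\cdot k_{n-1}F,\\
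    v_n&=\dim\ \ann_n\{a,\xi_p\}\,/\,
    (\ann_n\{a\}+\{\xi_p\}\cdot k_{n-1}F),\\
    w_n&=\dim\ k_nF\,/\ann_n\{a,\xi_p\}.
\end{align*}

\begin{theorem}\label{th:complex}
    With these hypotheses, there is an isomorphism in the derived
    category of $\Lambda$-modules
    \begin{equation*}
        R\Gamma(G_E,\Fp)\simeq\bigoplus_{n\ge0}
        \bigl(\Kc_1^{\oplus y_n}\oplus\Kc_2^{\oplus v_n}\oplus
        \Kc_3^{\oplus w_n}\bigr)[-n].
    \end{equation*}
\end{theorem}

On cohomology this is the decomposition of \cite[Theorem 1]{LMS}, with
$y=y_n$, $\Upsilon_1=v_{n-1}+w_{n-2}$, $\Upsilon_2=w_{n-1}$ and
$z=v_n+w_n$, where $w_{-1}=0$. The complex also records how the
cohomology groups are linked to one another.

\begin{corollary}\label{co:hs}
    In the setting of Theorem~\ref{th:complex}, the spectral sequence
    \begin{equation*}
        H^i(G,H^j(G_E,M))\Longrightarrow H^{i+j}(G_F,M)
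    \end{equation*}
    degenerates at the fourth page for every $\Lambda$-module $M$. It
    degenerates at the third page for every $M$ if and only if
    $\{a,\xi_p\}=0$ in $k_2F$.
\end{corollary}

We come now to Euler-Poincar\'e characteristics. For a field $L$ with
$\xi_p\in L$ and $k_1L$ finite, put
\begin{equation*}
    \chi_n(L)=\sum_{i=0}^n(-1)^i\dim k_iL.
\end{equation*}
If $U$ is the maximal pro-$p$ quotient of $G_L$, then
$k_iL\simeq H^i(U,\Fp)$ \cite[\S6]{LMS}. Hence $\chi_n(L)$ is the
$n$th partial Euler-Poincar\'e characteristic $\chi_n(U)$.

\begin{theorem}\label{th:euler}
    Suppose that $\xi_p\in F$, and let $n\in\N$.
    \begin{enumerate}[(a)]
        \item Let $T=\Gal(F(p)/F)$ be finitely generated and let $U$
        be any open subgroup. Choose an open normal subgroup $N$ of
        $T$ inside $U$, and put $G=T/N$ and $H=U/N$. Then
        \begin{equation*}
            [T:U]\,\chi_n(T)-\chi_n(U)=\frac{(-1)^n}{|H|}
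            \sum_{g\in G,\ g\notin H}\dim Q_n(g).
        \end{equation*}
        \item Let $E/F$ be any finite Galois extension with $k_1E$
        finite. For $H\le G$, let $H_{\mathrm{reg}}$ and
        $H_{\mathrm{sing}}$ be its sets of $p$-regular and
        $p$-singular elements. Then
        \begin{equation*}
            |H|\,\chi_n(E^H)=\sum_{g\in H_{\mathrm{reg}}}
            \sum_{i=0}^n(-1)^i\br(g,k_iE)
            +(-1)^n\!\!\sum_{g\in H_{\mathrm{sing}}}\!\br(g,Q_n(g)).
        \end{equation*}
    \end{enumerate}
\end{theorem}

For $U=N$ of index $p$, part (a) is formula~\eqref{eq:lms}. Behind
Theorems~\ref{th:trace} and \ref{th:euler} is an identity which
requires no finiteness at all.

\begin{theorem}\label{th:rh}
    Let $G$ be a $p$-group, let $L/F$ be a subextension of $E/F$ of
    degree $p$, and let $\sigma$ generate $\Gal(L/F)$. Then for
    $n\in\N$ we have the equality of cardinals
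    \begin{equation*}
        [E:L]\cdot\dim Q_n(L/F)=\sum_{g\in G,\ g|_L=\sigma}\dim Q_n(g),
    \end{equation*}
    and the same equality with $J_n$ in place of $Q_n$.
\end{theorem}

A Brauer relation of $G$ is a family of integers $(a_H)_{H\le G}$
such that the character $\sum a_H\Ind_H^G1$ is zero. Relations that
come from isomorphisms of permutation modules over $\Z_p$ pass to
Galois cohomology for formal reasons (compare \cite{Bo}), but for a
$p$-group these only say that conjugate subgroups give the same
answer. The next corollary shows that all Brauer relations hold, and
that there are no other linear relations.

\begin{corollary}\label{co:brauer}
    Let $G$ be a finite group, $n\in\N$, and $(a_H)_{H\le G}$ a
    family of integers. The following are equivalent.
    \begin{enumerate}
        \item $(a_H)$ is a Brauer relation.
        \item $\sum_Ha_H\dim k_n(E^H)=0$ for every Galois extension
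        $E/F$ with group $G$, of characteristic different from $p$,
        for which these dimensions are finite.
    \end{enumerate}
\end{corollary}

Finally, Theorem~\ref{th:rh} restricts the cup product of every field
containing $\xi_p$.

\begin{corollary}\label{co:hamming}
    Suppose that $\xi_p\in F$, and let $V\ne0$ be a finite subspace
    of $k_1F$. There is a linear map from $V$ to some $\Fp^I$ under
    which the image of each $a\in V$ has exactly
    \begin{equation*}
        (|V|-|V|/p)\cdot\dim\,(a\cdot k_nF)
    \end{equation*}
    nonzero coordinates.
\end{corollary}

\section{Bloch-Kato and Galois Cochains}\label{se:cochains}

We quote two results.

\begin{theorem}[Rost, Voevodsky \cite{Vo}]\label{th:bk}
    For every field $L$ of characteristic different from $p$ and
    every $i\ge0$, the norm residue map
    $k_iL\to H^i(G_L,\mu_p^{\otimes i})$ is an isomorphism.
\end{theorem}

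This map is Galois equivariant, and it carries $i_{L'}$ and $N_{L'/L}$
to restriction and corestriction.

\begin{theorem}[{\cite[Theorem 6]{LMS}}]\label{th:es}
    If $\xi_p\in L$ and $L'=L(\sqrt[p]{a})$ has degree $p$, then for
    $i\ge0$ the sequence
    \begin{equation*}
        k_iL'\xrightarrow{N_{L'/L}}k_iL\xrightarrow{\{a\}\cdot-}
        k_{i+1}L\xrightarrow{i_{L'}}k_{i+1}L'
    \end{equation*}
    is exact.
\end{theorem}

Profinite $\Z_p[[G_F]]$-modules have projective covers, since these
are the Pontryagin duals of injective hulls. Let $P_\bullet\to\Z_p$ be
the resolution by successive projective covers. The kernel of a
projective cover lies in every maximal open submodule. Therefore
\begin{equation}\label{eq:min}
    \Hom_{G_F}(P_\bullet,V)\text{ has zero differential if $V$ is
    simple.}
\end{equation}
All homomorphisms here are continuous.

Let $\omega$ be the Teichm\"uller lift of the character of $G_F$ on
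$\mu_p$. We use three complexes of $G$-modules:
\begin{gather*}
    C=\Hom_{G_E}(P_\bullet,\Z_p(n)),\qquad
    C'=\Hom_{G_E}(P_\bullet,\Z_p(n-1)\otimes\omega),\\
    \bar C=\Hom_{G_E}(P_\bullet,\mu_p^{\otimes n}).
\end{gather*}
The terms of $C$ and $C'$ are torsion-free. For $H\le G$, the
complexes of $H$-invariants compute the continuous Galois cohomology
of $E^H$. Inclusions and traces induce restriction and corestriction.
Since $P_\bullet$ is projective over each open subgroup,
\begin{equation*}
    C^H/p=\bar C^H=C'^H/p.
\end{equation*}
Each $P_i$ is a summand of a free module, so each term of the three
complexes is a summand of an induced $G$-module. In particular the
terms of $\bar C$ are projective over $\Fp[G]$. Moreover, if $H'$ is
normal in $H$, the $H'$-invariants of any term are cohomologically
trivial over $H/H'$.

Let $Z$ and $D$ be the kernel and image of $d\colon C^n\to C^{n+1}$.
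Let $Z'$ and $D'$ be the kernel and image of
$d\colon C'^{\,n-1}\to C'^{\,n}$. We write $\Hh$ for Tate cohomology.

\begin{proposition}\label{pr:cochains}
    Let $H'$ be a normal subgroup of $H\le G$, and put $A=H/H'$.
    \begin{enumerate}
        \item\label{it:c1} $Z^H/p$ is the space of $n$-cocycles of
        $\bar C^H$, and $D'^H/p$ is its space of $n$-coboundaries.
        \item\label{it:c2} $H^1(A,Z^{H'})=H^1(A,Z'^{H'})
        =\Hh^0(A,D'^{H'})=0$.
        \item\label{it:c3} $\Hh^0(A,D'^{H'}/p)\simeq J_n(E^{H'}/E^H)$.
        \item\label{it:c4} If $|A|=p$, there are isomorphisms
        \begin{align*}
            \Hh^0(A,Z^{H'})&\simeq Q_n(E^{H'}/E^H),\\
            \Hh^0(A,Z'^{H'})\simeq\Hh^{-1}(A,D'^{H'})
            &\simeq J_n(E^{H'}/E^H),
        \end{align*}
        which commute with the centralizer of $H$ in $G$.
    \end{enumerate}
\end{proposition}

\begin{proof}
    Put $L=E^H$. By Theorem~\ref{th:bk}, $H^n(G_L,\mu_p^{\otimes n})$
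    is spanned by products of Kummer classes, and these lift to
    $\Z_p(n)$. Hence every $n$-cocycle of $\bar C^H$ lifts to $Z^H$.
    Similarly every $(n-1)$-cocycle of $\bar C^H$ lifts to $Z'^H$.
    Indeed, classes of degree $n-1$ lift over $L(\xi_p)$, where
    $\omega$ is trivial, and corestriction from $L(\xi_p)$ to $L$ is
    surjective because the degree is prime to $p$.

    Suppose that $x\in(C^n)^H$ and $dx=py$. Then $x$ is a cocycle
    modulo $p$, so $x=z+px_1$ with $z\in Z^H$ and $x_1\in(C^n)^H$.
    Therefore $y=dx_1$. Thus $C^{n+1}/d((C^n)^H)$ is torsion-free.
    Since $d((C^n)^H)$ contains $|H|D^H$, it equals $D^H$. The same
    argument applies to $C'$ in degree $n-1$. This proves
    \eqref{it:c1} and gives exact sequences
    \begin{gather*}
        0\to Z^{H'}\to(C^n)^{H'}\to D^{H'}\to0,\\
        0\to Z'^{H'}\to(C'^{\,n-1})^{H'}\to D'^{H'}\to0,
    \end{gather*}
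    which stay exact on $A$-invariants. Their middle terms are
    cohomologically trivial. We obtain \eqref{it:c2}, together with
    $\Hh^0(A,Z'^{H'})\simeq\Hh^{-1}(A,D'^{H'})$.

    The trace $\bar C^{H'}\to\bar C^H$ is surjective, so it maps
    coboundaries onto coboundaries. The $A$-invariant elements of
    $D'^{H'}/p$ are the $n$-cocycles of $\bar C^H$ which become
    coboundaries in $\bar C^{H'}$. These two facts give \eqref{it:c3}.

    Let $|A|=p$. Since $p$ annihilates $\Hh^0(A,Z^{H'})$, this group
    is the cokernel of the trace on $n$-cocycles modulo $p$.
    Coboundaries are traces of coboundaries, so the cokernel is
    $Q_n(E^{H'}/E^H)$. Finally, by \eqref{it:c2}, the connecting map
    for multiplication by $p$ is an isomorphism from
    $\Hh^0(A,D'^{H'}/p)$ to $H^1(A,D'^{H'})\simeq\Hh^{-1}(A,D'^{H'})$.
    All these maps commute with the centralizer of $H$.
\end{proof}

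\section{Notation and Lemmas}

In this section $G$ is any finite group. We call a $G$-module $V$
coflasque if $H^1(H,V)=0$ for all $H\le G$, without assuming finite
generation. If $N$ is normal, then $V^N$ is a coflasque $G/N$-module,
because inflation is injective on $H^1$. For $g\ne1$ of $p$-power
order, put
\begin{equation*}
    e_V(g)=\dim\Hh^0\bigl(\langle g\rangle/\langle g^p\rangle,
    V^{\langle g^p\rangle}\bigr).
\end{equation*}
By Proposition~\ref{pr:cochains}, the modules $Z$ and $Z'$ are
coflasque, and
\begin{equation}\label{eq:e}
    e_Z(g)=\dim Q_n(g),\qquad e_{Z'}(g)=\dim J_n(g).
\end{equation}

For an abelian group $M$ annihilated by a power of $p$, let $\ell(M)$
be $\log_p|M|$ if $M$ is finite, and $|M|$ otherwise. This cardinal is
additive in short exact sequences and equals $\dim M$ if $pM=0$. The
next proof uses no subtraction, so it is valid for infinite cardinals.

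\begin{lemma}\label{le:bicyclic}
    Let $G=\langle g\rangle\times\langle z\rangle$, with $g$ and $z$
    of order $p$, and let $V$ be coflasque. Then
    \begin{equation*}
        p\cdot\dim\Hh^0(\langle g\rangle,V^{\langle z\rangle})
        =\sum_{k=0}^{p-1}e_V(gz^k).
    \end{equation*}
\end{lemma}

\begin{proof}
    Put $A_k=\langle gz^k\rangle$ and $W=V/V^{\langle z\rangle}$, and
    let $h_k^i=\dim\Hh^i(A_k,W)$ for $i=0,1$. Both $V$ and
    $V^{\langle z\rangle}$ have trivial $H^1$ over $A_k$, so
    \begin{equation*}
        0\to H^1(A_k,W)\to\Hh^0(A_k,V^{\langle z\rangle})\to
        \Hh^0(A_k,V)\to\Hh^0(A_k,W)\to0
    \end{equation*}
    is exact. Let $r_k$ be the rank of the middle map. The two sides
    of the asserted formula are $\sum(h_k^1+r_k)$ and
    $\sum(r_k+h_k^0)$. It therefore suffices to show that
    $\sum h_k^0=\sum h_k^1$.

    The element $1+z+\dots+z^{p-1}$ annihilates $W$, so $z$ acts on
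    $W$ as a primitive $p$th root of unity. Put $t_k=1-gz^k$. On $W$
    we then have $t_0\cdots t_{p-1}=1-g^p=0$, and $\prod_{j\ne k}t_j$
    is the norm element of $A_k$.

    For commuting operators $e,f$ on $W$ with $ef=0$, write
    $\langle e,f\rangle=\ker e/fW$. If $e,e',f$ commute and $ee'f=0$,
    there is an exact hexagon
    \begin{multline*}
        \langle e,e'f\rangle\xrightarrow{1}
        \langle ee',f\rangle\xrightarrow{e}
        \langle e',ef\rangle\xrightarrow{1}
        \langle e'f,e\rangle\\ \xrightarrow{e'}
        \langle f,ee'\rangle\xrightarrow{1}
        \langle ef,e'\rangle\xrightarrow{f}
        \langle e,e'f\rangle.
    \end{multline*}
    This is the usual triangle of matrix factorizations. By cyclic
    symmetry, exactness need only be checked at the second and third
    terms. At the second, $ex=efw$ gives $x-fw\in\ker e$. At the
    third, $x=ew\in\ker e'$ gives $w\in\ker ee'$.

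    For $0\le k\le p$, put $e_k=t_0\cdots t_{k-1}$ and
    $f_k=t_k\cdots t_{p-1}$. For $k<p$, apply the hexagon to
    $(e_k,t_k,f_{k+1})$. Its third and sixth terms are $\Hh^0(A_k,W)$
    and $H^1(A_k,W)$. Since $e_0=1$, induction shows that all terms
    are annihilated by a power of $p$. Set
    \begin{equation*}
        b_k^0=\ell\langle e_k,f_k\rangle,\qquad
        b_k^1=\ell\langle f_k,e_k\rangle,
    \end{equation*}
    and let $c_k$ be the sum of the values of $\ell$ on the images of
    the third and sixth maps. Exactness gives
    \begin{equation*}
        b_k^i+h_k^i=b_{k+1}^i+c_k,\qquad i=0,1.
    \end{equation*}
    Since $b_0^i=0$, induction gives
    $\sum_{j<k}h_j^i=b_k^i+\sum_{j<k}c_j$. Also $b_p^i=0$, because
    $f_p=1$. Hence $\sum h_j^0=\sum c_j=\sum h_j^1$.
\end{proof}

\begin{lemma}\label{le:average}
    Let $G$ be a $p$-group and $V$ a coflasque $G$-module.
    \begin{enumerate}
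        \item\label{it:a1} If $N$ is normal in $G$ and $g\notin N$,
        then $|N|\cdot e_{V^N}(gN)=\sum_{h\in gN}e_V(h)$.
        \item\label{it:a2} If $V$ is torsion-free and
        $c\in\langle g\rangle$ has order $p$, then $e_V(g)\le e_V(c)$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    For \eqref{it:a1}, induction on $|N|$ reduces us to the case
    where $N$ is central of order $p$. Suppose that
    $N\subset\langle g\rangle$. Then $N\subset\langle g^p\rangle$,
    every $h\in gN$ generates $\langle g\rangle$, and
    $e_V(h)=e_{V^N}(gN)$. Otherwise
    $\langle g\rangle N=\langle g\rangle\times N$, and $h^p=g^p$ for
    all $h\in gN$. In this case apply Lemma~\ref{le:bicyclic} to the
    module $V^{\langle g^p\rangle}$ over
    $\langle g\rangle N/\langle g^p\rangle$.

    For \eqref{it:a2}, the group defining $e_V(g)$ is a quotient of
    \begin{equation*}
        \Hh^0(\langle g\rangle,V)/p\simeq\Hh^0(\langle g\rangle,V/p).
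    \end{equation*}
    The dimension of the latter is the number of nonfree terms in a
    decomposition of $V/p$ into cyclic
    $\Fp[\langle g\rangle]$-modules. Each such term remains nonfree
    over $\langle c\rangle$. Their number is therefore at most
    $\dim\Hh^0(\langle c\rangle,V/p)=e_V(c)$.
\end{proof}

\begin{lemma}\label{le:trace}
    Let $W$ be a $\Z_p[G]$-module which is free of finite rank over
    $\Z_p$. Let $g\in G$ have $p$-part $u\ne1$, and put
    $A=\langle u\rangle/\langle u^p\rangle$. Then
    \begin{equation*}
        \tr(g,W)=\br\bigl(g,\Hh^0(A,W^{\langle u^p\rangle})\bigr)
        -\br\bigl(g,\Hh^{-1}(A,W^{\langle u^p\rangle})\bigr).
    \end{equation*}
\end{lemma}

\begin{proof}
    Write $g=su$. Extend scalars to a finite unramified extension
    $\mathcal O$ of $\Z_p$ containing the eigenvalues of $s$, and
    split $W$ into eigenspaces for $s$. It remains to show, for an
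    $\mathcal O[\langle u\rangle]$-lattice, that the trace of $u$ is
    the length of $\Hh^0$ minus the length of $\Hh^{-1}$. Both
    quantities are additive on direct sums. By Herbrand's lemma, both
    depend only on the representation over $\mathcal O[1/p]$. The
    cyclotomic polynomials $\Phi_{p^j}$ are irreducible over this
    field, so it suffices to consider $\mathcal O[x]/(\Phi_{p^j})$
    with $u$ acting as $x$. There both quantities are $1$ for $j=0$,
    $-1$ for $j=1$, and $0$ for $j\ge2$.
\end{proof}

Over $\Fp[G]$, projective and injective modules coincide, and unions
of chains of injective modules are injective. Thus every module is the
direct sum of a projective module and a module with no nonzero
projective summand. The last lemma is standard.

\begin{lemma}\label{le:core}
    Let $S$ be a Sylow $p$-subgroup of $G$. Let $V$ be an
    $\Fp[G]$-module, and let $V_0$ be a summand of $V$ with no
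    nonzero projective summand. Write $V=X_0\oplus Y_0$ over $S$,
    where $Y_0$ is free and $X_0$ has no nonzero free summand. Then
    \begin{equation*}
        \dim V_0\le[G:S]\dim X_0\le|G|\dim\Hh^0(S,V).
    \end{equation*}
\end{lemma}

\begin{proof}
    The module $V_0$ is a summand of $\Ind_S^GX_0\oplus\Ind_S^GY_0$.
    The projection to $V_0$ annihilates each simple submodule of
    $\Ind_S^GY_0$, since otherwise its injective hull would embed in
    $V_0$. Hence the composite $V_0\to\Ind_S^GX_0\to V_0$ is the
    identity on the socle, and the first map is injective.

    The norm element of $S$ annihilates $X_0$, so the socle $X_0^S$
    equals $\Hh^0(S,V)$. Therefore $X_0$ embeds in a free
    $\Fp[S]$-module of rank $\dim\Hh^0(S,V)$.
\end{proof}

\section{Proofs of Theorems~\ref{th:rh} and \ref{th:trace}}

\begin{proof}[Proof of Theorem~\ref{th:rh}]
    Apply Lemma~\ref{le:average}\eqref{it:a1} to $V=Z$ and to $V=Z'$,
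    with $N=\Gal(E/L)$. The terms are identified by
    Proposition~\ref{pr:cochains}\eqref{it:c4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:trace}]
    By \eqref{eq:e} and Lemma~\ref{le:average}\eqref{it:a2}, we have
    $\dim J_n(g)+\dim Q_n(g)\le\kappa$ for every $p$-singular $g$.
    Let $S$ be a Sylow $p$-subgroup, and divide $E/E^S$ into $m$
    successive cyclic extensions $L'/L$ of degree $p$. By
    Theorem~\ref{th:rh}, applied to $E/L$, each of them satisfies
    $\dim J_n(L'/L)+\dim Q_n(L'/L)\le\kappa$. The dimensions of
    kernels and cokernels are subadditive under composition. Hence
    \begin{equation}\label{eq:sylow}
        \dim J_n(E/E^S)+\dim Q_n(E/E^S)\le m\kappa.
    \end{equation}

    We prove \eqref{it:bound}. By the first inequality of
    Lemma~\ref{le:core}, we may replace $F$ by $E^S$ and assume that
    $G$ is a $p$-group. The norm element annihilates $X$. Therefore
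    $i_E$ maps $N_{E/F}k_nE$ onto $Y^G$, and it maps $N_{E/F}Y$
    isomorphically onto $Y^G$ because $Y$ is free. It follows that
    \begin{equation}\label{eq:quot}
        \dim\frac{k_nF}{N_{E/F}Y}=\dim Q_n(E/F)
        +\dim(J_n(E/F)\cap N_{E/F}k_nE).
    \end{equation}
    By \eqref{eq:min}, the module of invariants of the free module
    $\bar C^n$ is $k_nF$. Lift $Y$ to a submodule of the
    $n$-cocycles. Then $\bar C^n/Y$ is free with invariants
    $k_nF/N_{E/F}Y$. Its rank is at most $m\kappa$, by
    \eqref{eq:sylow} and \eqref{eq:quot}, and $X$ is a subquotient of
    it. This proves \eqref{it:bound}.

    Now let $G$ be arbitrary and $\kappa$ finite. We construct two
    lattices whose characters differ by $\psi_n$.

    The first is $D'$. The module $D'/p$ of $n$-coboundaries has no
    nonzero projective summand. Indeed, such a summand would lift to
    $\bar C^{n-1}$, and the differential would be nonzero on a simple
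    submodule $V$. But
    \begin{equation*}
        \Hom_G(V,\bar C)=
        \Hom_{G_F}(P_\bullet,V^*\otimes\mu_p^{\otimes n})
    \end{equation*}
    has zero differential by \eqref{eq:min}. Moreover
    $\Hh^0(S,D'/p)$ is finite, by
    Proposition~\ref{pr:cochains}\eqref{it:c3} and \eqref{eq:sylow}.
    Thus $D'/p$ is finite by Lemma~\ref{le:core}. Since
    $\bigcap_jp^jD'=0$, the module $D'$ embeds in its $p$-adic
    completion and is free of finite rank over $\Z_p$.

    For the second, choose a direct sum $\tilde Y$ of finitely
    generated projective $\Z_p[G]$-modules with $\tilde Y/p=Y$. Lift
    the map $\tilde Y\to k_nE$ to a map $\tilde Y\to Z$. The lift is
    injective modulo $p$, so it is injective with torsion-free
    cokernel. Let $W$ be the quotient of $Z/\tilde Y$ by the uniquely
    divisible submodule $\bigcap_jp^j(Z/\tilde Y)$. We have an exact
    sequence
    \begin{equation}\label{eq:W}
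        0\to D'/p\to W/p\to X\to0.
    \end{equation}
    Since $X$ is finite, $W$ is also free of finite rank over $\Z_p$.

    Let $H'$ be normal in $H\le G$. The $H'$-invariants of
    $\tilde Y$, or of a uniquely divisible module, are
    cohomologically trivial over $H/H'$. Hence $W^{H'}$ and $Z^{H'}$
    have the same Tate cohomology over $H/H'$, and $W^H/p$ is the
    quotient of $Z^H/p$ by $\tilde Y^H/p=Y^H$. The subspace $Y^H$
    consists of the traces of elements of $Y$, and it meets the
    coboundaries trivially. By
    Proposition~\ref{pr:cochains}\eqref{it:c1},
    \begin{equation}\label{eq:ranks}
        \dim k_n(E^H)/N_{E/E^H}Y=\rank W^H-\rank D'^H.
    \end{equation}

    We claim that $\psi_n(g)=\tr(g,W)-\tr(g,D')$. For $p$-regular $g$
    this follows from \eqref{eq:W}. For $p$-singular $g$,
    Lemma~\ref{le:trace} and items \eqref{it:c2} and \eqref{it:c4} of
    Proposition~\ref{pr:cochains} give
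    \begin{equation*}
        \tr(g,W)=\br(g,Q_n(g)),\qquad\tr(g,D')=-\br(g,J_n(g)).
    \end{equation*}
    This proves \eqref{it:char}. Now \eqref{it:avg} follows from
    \eqref{eq:ranks}, and \eqref{it:pgp} follows from \eqref{it:avg}
    with $H=G$, together with \eqref{eq:quot}.

    Finally, suppose that $k_nE$ is finite. The character of
    $\tilde Y$ equals $\br(g,Y)$ at $p$-regular elements and vanishes
    at $p$-singular elements. Its average over $H$ is
    $\dim Y^H=\dim N_{E/E^H}Y$. Adding it to $\psi_n$ gives the last
    assertion.
\end{proof}

\section{Proof of Theorem~\ref{th:complex}}

Identify $\mu_p$ with $\Fp$ by means of $\xi_p$. Then $\bar C$ is a
complex of free $\Lambda$-modules representing $R\Gamma(G_E,\Fp)$.
Multiplication by $t^{p-1}$ identifies $\bar C/t\bar C$ with
$\bar C^G$. By \eqref{eq:min} we therefore have
\begin{equation*}
    \bar C^n/t\bar C^n=k_nF,\qquad d\bar C\subset t\bar C.
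\end{equation*}
The norm of the class of a cocycle is its reduction modulo $t$. If $c$
is any cochain reducing to $x\in k_nF$, then $t^{p-1}c$ represents
$i_Ex$. The map $k_nF\to k_{n+1}F$ induced by $t^{-1}d$ is the
connecting map for the extension
$0\to\Fp\to\Lambda/t^2\to\Fp\to0$. It is thus a nonzero scalar
multiple of the product with $\{a\}$.

We first put the differential into a normal form. Choose a complement
$B^n$ of $\ann_n\{a\}$ in $k_nF$, and identify it with
$k_nF/\ann_n\{a\}$. By Theorem~\ref{th:es}, a basis of $\ann_n\{a\}$
lifts to cocycles. Lifting a basis of $B^n$ arbitrarily, we obtain a
decomposition into free modules
\begin{equation*}
    \bar C^n=U^n\oplus M^n,\qquad dU^n=0,\qquad M^n=\Lambda\otimes B^n.
\end{equation*}
On $M^n$ write $d=t\alpha+t\beta$, with $\Lambda$-linear maps
$\alpha\colon M^n\to U^{n+1}$ and $\beta\colon M^n\to M^{n+1}$. Modulo
$t$, the map $\alpha+\beta$ is injective with image $\{a\}\cdot k_nF$.
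This image lies in $\ann_{n+1}\{a\}$, because $\{a,a\}=0$. Hence
$\alpha$ is injective modulo $t$, and
\begin{equation*}
    U^{n+1}=\alpha M^n\oplus Y^{n+1},\qquad\alpha M^n\simeq M^n,
\end{equation*}
with $Y^{n+1}$ free of rank $y_{n+1}$. Also $U^0=0$ and $y_0=0$. From
$d^2=0$ we get $t^2\alpha\beta=0$, and so $t^2\beta=0$. Consequently
there are linear maps $\varphi_n\colon B^n\to B^{n+1}$ such that
\begin{equation}\label{eq:normal}
    db=t\,\alpha b+t^{p-1}\varphi_nb,\qquad b\in B^n.
\end{equation}

Next we show that $\varphi_n$ is a nonzero scalar multiple of the
product with $\{\xi_p\}$. For $b\in B^n$ let
$\gamma=\{\sqrt[p]{a}\}\cdot i_Eb$. Then
\begin{equation*}
    N_{E/F}\gamma=\{a\}\cdot b,\qquad t\gamma=i_E(\{\xi_p\}\cdot b).
\end{equation*}
The cocycles of degree $n+1$ form the module
$U^{n+1}\oplus t^{p-1}M^{n+1}$. Let $u$ be the component in $U^{n+1}$
of a cocycle representing $\gamma$. The first equation gives
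$u\equiv\varepsilon\alpha b$ modulo $t$, where
$\varepsilon\in\Fp^\times$ does not depend on $b$. The second gives
\begin{equation*}
    tu-t^{p-1}c=dx,
\end{equation*}
where $c$ lifts $\{\xi_p\}\cdot b$ and $x\in M^n$. Since $p>2$,
comparing the components in $U^{n+1}$ modulo $t^2$ shows that
$x\equiv\varepsilon b$ modulo $t$. Comparing the components in
$M^{n+1}$ then gives $\varepsilon\varphi_nb=-\{\xi_p\}\cdot b$ in
$B^{n+1}$, as claimed.

Since $\{\xi_p,\xi_p\}=0$, we have $\varphi_{n+1}\varphi_n=0$. For
each $n$, choose a basis of a complement of $\ker\varphi_n$ in $B^n$;
it has $w_n$ elements. Choose also a basis of a complement of
$\varphi_{n-1}B^{n-1}$ in $\ker\varphi_n$; it has $v_n$ elements.
These two families, together with the images under $\varphi_{n-1}$ of
the first family in degree $n-1$, form a basis of $B^n$. By
\eqref{eq:normal}, an element $b$ of the first family gives a
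subcomplex
\begin{equation*}
    \Lambda b\to\Lambda\alpha b\oplus\Lambda\varphi_nb\to
    \Lambda\alpha\varphi_nb
\end{equation*}
isomorphic to $\Kc_3[-n]$. An element $b$ of the second gives a
subcomplex $\Lambda b\to\Lambda\alpha b$ isomorphic to $\Kc_2[-n]$.
The complex $\bar C$ is the direct sum of these subcomplexes and the
modules $Y^n$. \qed

\section{Partial Euler-Poincar\'e Characteristics}

\begin{proof}[Proof of Theorem~\ref{th:euler}]
    We begin with (b). For $H\le G$, the kernel of $k_1(E^H)\to k_1E$
    is finite by Kummer theory. Hence $k_1(E^H)$ is finite, and so is
    every $k_i(E^H)$. By the last assertion of
    Theorem~\ref{th:trace},
    \begin{equation}\label{eq:degree}
        |H|\dim k_i(E^H)=\sum_{g\in H_{\mathrm{reg}}}\br(g,k_iE)
        +\sum_{g\in H_{\mathrm{sing}}}\br(g,J_i(g)\oplus Q_i(g)).
    \end{equation}
    This holds for $i=0$ as well, since $J_0(g)=0$ and $Q_0(g)=\Fp$.

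    Let $g$ have $p$-part $u\ne1$. Put $L=E^{\langle u\rangle}$ and
    write $E^{\langle u^p\rangle}=L(\sqrt[p]{a})$. As $g$ commutes
    with $u$ and fixes $\xi_p$, it fixes $\{a\}\in k_1L$. By
    Theorem~\ref{th:es}, the product with $\{a\}$ is then a
    $g$-equivariant isomorphism $Q_i(g)\to J_{i+1}(g)$. Take the
    alternating sum of \eqref{eq:degree} for $0\le i\le n$. The terms
    belonging to $g$ cancel except for $(-1)^n\br(g,Q_n(g))$, and (b)
    follows.

    For (a), let $E$ be the fixed field of $N$. The group $k_1E$ is
    finite because $N$ is finitely generated. Here $1$ is the only
    $p$-regular element, and each $g\ne1$ acts trivially on $Q_n(g)$.
    Thus (b) reads
    \begin{equation*}
        |H|\,\chi_n(U)=\chi_n(N)
        +(-1)^n\sum_{g\in H,\ g\ne1}\dim Q_n(g).
    \end{equation*}
    Subtract this from the corresponding formula for $G$ and $T$, and
    divide by $|H|$.
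\end{proof}

\section{Proofs of the Corollaries}

\begin{proof}[Proof of Corollary~\ref{co:detect}]
    Both conditions are clearly necessary. Let $A=\langle g\rangle$
    have order $p$, and put $L=E^A$. We claim that
    $J_n(g)\subset N_{E/L}k_nE$. If $\xi_p\in L$, write
    $E=L(\sqrt[p]{a})$. Our hypothesis gives
    $\{a\}=N_{E/L}\{\sqrt[p]{a}\}$, and the claim follows from
    Theorem~\ref{th:es} and the projection formula. In general, apply
    this case over $L(\xi_p)$ and take the norm down to $L$; the
    degree $[L(\xi_p):L]$ is prime to $p$.

    By the claim, $i_E$ induces an injection
    $Q_n(g)\to\Hh^0(A,k_nE)$, and $N_{E/L}$ induces a surjection
    $\Hh^{-1}(A,k_nE)\to J_n(g)$. If $k_nE$ is free over every such
    $A$, it follows that $\kappa=0$. If $k_nE$ is free up to a finite
    summand over every $A$, then $\kappa$ is finite. In either case
    apply Theorem~\ref{th:trace}\eqref{it:bound}.
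\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:hs}]
    The spectral sequence is the hypercohomology spectral sequence of
    $G$ with coefficients in $\bar C\otimes M$. By
    Theorem~\ref{th:complex}, it is a direct sum of spectral
    sequences, each confined to three consecutive rows. If
    $\{a,\xi_p\}=0$, then all $w_n$ vanish and two rows suffice.

    Suppose that $\{a,\xi_p\}\ne0$, and take $M=\Fp$. Then $w_0=1$,
    so $\Kc_3$ is a summand of $\bar C$. The truncation
    $\tau_{\le1}\Kc_3$ projects onto the complex
    $t^{p-1}\colon\Lambda\to t^{p-1}\Lambda$, which is
    quasi-isomorphic to $t\Lambda$. The inclusion of
    $H^0(\Kc_3)=t^{p-1}\Lambda$ in $t\Lambda$ is injective on
    $H^4(G,-)\simeq\Hh^0(G,-)$. Hence $H^4(G,H^0(\Kc_3))=\Fp$
    survives to the third page. It does not survive to the limit,
    since $\Kc_3$ consists of free modules in degrees at most $2$.
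\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:brauer}]
    Put $\theta=\sum a_H\Ind_H^G1$.

    (1)$\implies$(2): By Theorem~\ref{th:trace}, there is a virtual
    character $\psi$ with $\dim k_n(E^H)=\langle\psi,\Ind_H^G1\rangle$
    for all $H$. The sum in (2) is $\langle\psi,\theta\rangle=0$.

    (2)$\implies$(1): We use a theorem of Geyer \cite{Ge}: given
    finitely many decomposition groups of absolute values of a
    countable Hilbertian field, almost all choices of conjugates of
    them generate their free profinite product. Let $\Delta$ be a
    decomposition group of $\Q(\xi_p)$ at a finite place not dividing
    $p$. Then $\Delta$ maps onto every finite cyclic group. Each open
    subgroup of $\Delta$ has $\Fp$-cohomology of dimensions $1,2,1$
    in degrees $0,1,2$, and none in higher degrees.

    Let $A_1,\dots,A_r$ be cyclic subgroups generating $G$. By
    Geyer's theorem, some algebraic extension $F_0$ of $\Q(\xi_p)$
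    has as absolute Galois group the free product of $r$ copies of
    $\Delta$. Mapping the $j$th copy onto $A_j$ defines a Galois
    extension $E_0/F_0$ with group $G$. Put
    $c_H=\sum_j|H\backslash G/A_j|$. By the Kurosh subgroup theorem
    \cite[Chap.~IV]{NSW}, the absolute Galois group of $E_0^H$ is the
    free product of $c_H$ open subgroups of $\Delta$ and a free
    profinite group of rank $1+(r-1)[G:H]-c_H$. In positive degrees
    the $\Fp$-cohomology of a free product is the direct sum of the
    cohomology of the factors. Therefore
    \begin{equation*}
        \dim k_1(E_0^H)=1+(r-1)[G:H]+c_H,\qquad\dim k_2(E_0^H)=c_H,
    \end{equation*}
    and the higher groups vanish.

    Put $E=E_0((x_1))\cdots((x_{n-1}))$ and $F=E^G$. Since
    $k_i(L((x)))\simeq k_iL\oplus k_{i-1}L$, we find
    \begin{equation*}
        \dim k_n(E^H)=1+(r-1)[G:H]+nc_H.
    \end{equation*}
    Appending a cyclic subgroup $A$ to the list $A_1,\dots,A_r$
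    increases this dimension by $[G:H]+n|H\backslash G/A|$. By (2),
    \begin{equation*}
        \theta(1)+n\langle\theta,\Ind_A^G1\rangle=0.
    \end{equation*}
    Taking $A=1$ gives $\theta(1)=0$. Hence $\theta$ is orthogonal to
    $\Ind_A^G1$ for every cyclic $A$. By Artin's induction theorem,
    $\theta$ is a rational linear combination of these characters, so
    $\theta=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:hamming}]
    Let $E=F(\sqrt[p]{V})$, so that $G=\Hom(V,\Fp)$. For $a\ne0$ in
    $V$, Theorem~\ref{th:es} gives
    $Q_n(F(\sqrt[p]{a})/F)\simeq a\cdot k_nF$. Summing
    Theorem~\ref{th:rh} over the $p-1$ choices of $\sigma$, we obtain
    \begin{equation*}
        (|V|-|V|/p)\cdot\dim\,(a\cdot k_nF)
        =\sum_{g(a)\ne0}\dim Q_n(g).
    \end{equation*}
    As coordinates of the required map, take each nonzero linear form
    $g$ on $V$, repeated $\dim Q_n(g)$ times.
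\end{proof}

\end{document}
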